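\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}

\newcommand{\mhc}{M_{H^\pm}}
\newcommand{\kvv}{\kappa_{2V}}

\title{Bounding the charged Higgs mass from above with boosted scalar pairs at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
In two Higgs doublet models (2HDM), a heavy charged Higgs with a light neutral partner $\phi=H,A$ is usually sought in $tH^\pm$ production followed by $H^\pm\to W^\pm\phi$. That signal falls with $\mhc$ and vanishes with the Yukawa couplings of $H^\pm$. We study a signal of the same spectrum that grows with $\mhc$ and is produced without Yukawa couplings: two fat $\phi\to b\bar b$ jets from vector boson fusion. We show that at high transverse momentum its amplitude is that of an anomalous $hhVV$ coupling times a simple form factor, and we bound the average of this form factor analytically. Published limits on $\kvv$ then become \emph{upper} limits on $\mhc$. Consider the type-I 2HDM in the alignment limit, with $M_H\simeq125$ GeV and $M_A=\mhc$. At tree level, and under stated assumptions on the experimental response, the CMS $4b$ data exclude $\mhc\geq820$ GeV at 95\% CL independently of $\tan\beta$. This limit treats every bin like the least favourable one. The acceptance of the purest CMS category gives an estimated limit of 640 GeV. Existing direct searches for $H^\pm$ have no sensitivity to these masses at large $\tan\beta$. The calculation is analytic and uses no event simulation.
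}

\begin{document}
\maketitle

\section{Introduction}

The couplings of the 125 GeV Higgs boson $h$ measured at the Large Hadron Collider (LHC) agree well with the standard model (SM). This agreement leaves room for more scalars, provided that $h$ is closely aligned with the vacuum expectation value. The two Higgs doublet model (2HDM) is the standard example \cite{Branco}. It adds a CP even scalar $H$, a CP odd scalar $A$ and a charged pair $H^\pm$. If one neutral state $\phi=H,A$ is much lighter than $H^\pm$, the decay $H^\pm\to W^\pm\phi$ dominates and weakens the conventional $tb$ and $\tau\nu$ searches \cite{Coleppa,KNS,BSW}.

Li, Patrick, Sharma and Williams \cite{Li} proposed to search for this spectrum in $tH^\pm$ production, tagging the boosted $\phi\to b\bar b$ with jet substructure \cite{BDRS}. They took $\mhc=500$--1000 GeV and $M_A=100$--200 GeV, and noted that the method applies equally to a light $H$. For $\tan\beta=1$ their multivariate analysis gives more than $5\sigma$ with 100 fb$^{-1}$ at 14 TeV. Since then CMS has searched for $H^\pm\to W^\pm H$ with $M_H=200$ GeV \cite{CMSWH}. ATLAS has searched for the decay to a $W$ and a 125 GeV scalar, including the boosted topology, and finds limits between 2.8 pb and 1.2 fb for masses from 250 GeV to 3 TeV \cite{ATLASWh}.

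All of these searches rely on the $H^\pm tb$ coupling. In the type-I 2HDM their rates fall as $\cot^2\beta$. The survey in Ref.~\cite{Su} finds that searches for a heavy $H^\pm$ exclude $\tan\beta\lesssim2$ in this model, and that no charged Higgs search constrains it at $\tan\beta=50$. Drell--Yan production of scalar pairs has been proposed to fill this gap \cite{MS,Konar,Arhrib}, but its rate also drops quickly with $\mhc$.

In this work we keep the spectrum and the fat jets of Ref.~\cite{Li} and change the production mechanism. In $W^+W^-\to\phi\phi$ the exchange of $H^\pm$ cancels the growth of the amplitude with energy. A heavier $H^\pm$ delays the cancellation and leaves more boosted $\phi$ pairs. The effect of a mass splitting on this cancellation is known from dark matter annihilation in the inert doublet model \cite{Hambye}. The closest earlier collider studies use vector boson fusion (VBF) in that model, where $\phi$ is invisible \cite{DR,Lahiri,Braathen}, or use same-sign $H^\pm H^\pm$ production to probe a mass splitting \cite{Aiko}. The use of boosted VBF Higgs pairs to measure the $hhVV$ coupling modifier $\kvv$ goes back to Refs.~\cite{Contino,Bishara}, and both experiments now perform such searches \cite{CMS22,ATLASVBF,CMS26}.

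Our contribution is an event-by-event map from the 2HDM signal to the $\kvv$ signal, together with a lower bound on its average over the experimental acceptance. To our knowledge this gives the first direct limit on a charged Higgs in the mass range of Ref.~\cite{Li} that survives at large $\tan\beta$ in the type-I model.

Section~\ref{sec:prod} derives the amplitude and the cross section. Section~\ref{sec:lhc} describes the signature and the benchmark scenario. In section~\ref{sec:ana} we obtain the limits and compare them with direct and indirect constraints. We conclude in section~\ref{sec:con}.

\section{Production and decay of light scalar pairs in 2HDM}\label{sec:prod}

We work at tree level in the alignment limit of the CP conserving 2HDM. In the Higgs basis the doublets are
\begin{equation}
\Phi_1=\begin{pmatrix}G^+\\ (v+h+iG^0)/\sqrt2\end{pmatrix},\qquad
\Phi_2=\begin{pmatrix}H^+\\ (H+iA)/\sqrt2\end{pmatrix},
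\end{equation}
with $v=246$ GeV. We call the lighter of $H$ and $A$ by the name $\phi$, and the heavier one $\chi$. Electroweak precision data require $M_\chi\simeq\mhc$ for this hierarchy \cite{KNS}. We set the two equal and define
\begin{equation}
\Delta=\mhc^2-M_\phi^2>0 .
\end{equation}

\subsection{Production of $\phi\phi$}

For $V=W,Z$, the kinetic term of $\Phi_2$ gives a $VV\phi\phi$ vertex $2ig^{\mu\nu}m_V^2/v^2$, equal to the SM $VVhh$ vertex. It also gives derivative couplings $W^\pm H^\mp\phi$ and $Z\chi\phi$ of strength $m_V/v$. There is no $VV\phi$ vertex. The only term of the potential that we need is $(\mu^2/2v)\,h\phi^2$, which defines $\mu^2$.

Four diagrams contribute to $V^*(q_1)V^*(q_2)\to\phi(p_1)\phi(p_2)$: the contact vertex, $s$-channel $h$ exchange, and $t$- and $u$-channel exchange of $H^\pm$ or $\chi$. Let $J_1$ and $J_2$ be the light quark currents, including the $V$ propagators. Since $J_i\cdot q_i=0$, the amplitude is
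\begin{equation}\label{eq:amp}
\mathcal M=\frac{2m_V^2}{v^2}\left[\Big(1+\frac{\mu^2}{s-m_h^2}\Big)J_1\!\cdot\! J_2
+\frac{2(J_1\!\cdot\! p_1)(J_2\!\cdot\! p_2)}{t-\mhc^2}
+\frac{2(J_1\!\cdot\! p_2)(J_2\!\cdot\! p_1)}{u-\mhc^2}\right].
\end{equation}
No Yukawa coupling appears. We compare this with the contact amplitude
\begin{equation}
\mathcal M_c=\frac{2m_V^2}{v^2}\,J_1\!\cdot\! J_2 .
\end{equation}
The signal in a $\kvv$ search has the amplitude $\mathcal M_{\rm SM}+\delta\,\mathcal M_c$, where $\delta=\kvv-1$.

Write $Q_i^2=-q_i^2$. Current conservation gives
\begin{equation}\label{eq:J}
J_1=\alpha_1\Big(q_1+\frac{Q_1^2}{q_1\cdot q_2}\,q_2\Big)+J_{1T},
\end{equation}
where $J_{1T}$ is orthogonal to $q_1$ and $q_2$, and similarly for $J_2$. For a quark scattered through a small angle, $J_{iT}/\alpha_i=\mathcal O(Q_i)$, and the propagators restrict $Q_i$ to be of order $m_V$. At leading power we may therefore set $J_i=\alpha_iq_i$ and $Q_i=0$. This is the effective $W$ approximation for longitudinal bosons \cite{Dawson,Borel}.

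Let $z=\tanh(\Delta y/2)$, where $\Delta y$ is the rapidity difference of the two scalars. Then
\begin{equation}
a\equiv M_\phi^2-t=\frac s2(1-z),\qquad b\equiv M_\phi^2-u=\frac s2(1+z),\qquad
m_T^2\equiv M_\phi^2+p_T^2=\frac s4(1-z^2).
\end{equation}
We insert $q_1\cdot q_2=s/2$, $q_1\cdot p_1=q_2\cdot p_2=a/2$ and $q_1\cdot p_2=q_2\cdot p_1=b/2$ in Eq.~(\ref{eq:amp}). Using $a+b=s$, we obtain
\begin{subequations}\label{eq:F}
\begin{align}
\mathcal M&=F\,\mathcal M_c,\qquad F=F_0+\frac{\mu^2}{s-m_h^2},\\
F_0&=1-\frac1s\left[\frac{a^2}{\Delta+a}+\frac{b^2}{\Delta+b}\right]
=\frac{\Delta}{s}\left[\frac{a}{\Delta+a}+\frac{b}{\Delta+b}\right].
\end{align}
\end{subequations}
The form factor is the same for $WW$ and $ZZ$ fusion and for all quark flavours and helicities. At every point of phase space, $F_0$ increases monotonically from 0 to 1 as $\Delta$ goes from 0 to $\infty$. Below we take $\mu^2\geq0$, so that $F\geq F_0$ and the rate increases with $\mhc$.

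The Goldstone equivalence theorem provides an independent check. The potential gives a $G^+G^-\phi\phi$ coupling $(\mu^2+2\Delta)/v^2$, a $G^\pm H^\mp\phi$ coupling of modulus $\Delta/v$, and a $G^+G^-h$ coupling $m_h^2/v$. Hence
\begin{equation}
-v^2\mathcal M(G^+G^-\to\phi\phi)=\mu^2+2\Delta+\frac{\mu^2m_h^2}{s-m_h^2}-\frac{\Delta^2}{\Delta+a}-\frac{\Delta^2}{\Delta+b},
\end{equation}
which equals $sF$, as it should.

Because $F_0$ results from a cancellation, we must also check that the neglected terms are not enhanced. Relative to $F_0\mathcal M_c$, the term of Eq.~(\ref{eq:amp}) linear in $J_{1T}$ is
\begin{equation}
\frac{2z\,J_{1T}\cdot p_1}{\alpha_1(\Delta+2m_T^2)}=\mathcal O(Q_1/p_T).
\end{equation}
It is odd in the transverse momentum of $\phi$, so its interference cancels in the azimuthal average. The terms with two transverse currents have relative size $Q_1Q_2/(sF_0)$. Corrections to the rate at central angles are therefore of order $m_V^2/p_T^2$ and $m_V^2/\Delta$, up to logarithms. For $p_T\geq500$ GeV and $\mhc\geq500$ GeV, both ratios are below 4\%.

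The contact vertex is $1/v$ times the SM $hVV$ vertex. The pair cross section can thus be expressed through the VBF cross section $\sigma_{\rm VBF}(m)$ of a single narrow SM-like scalar of mass $m=\sqrt s$. The two-body phase space supplies a factor $(ds/2\pi)(dz/16\pi)$, and identical particles a factor $1/2$. This gives
\begin{equation}\label{eq:rate}
\frac{d^2\sigma(pp\to\phi\phi jj)}{dm\,dz}=\frac{m\,\sigma_{\rm VBF}(m)}{32\pi^2v^2}\,F^2,\qquad z^2\leq1-\frac{4M_\phi^2}{m^2}.
\end{equation}
All dependence on parton distributions is contained in $\sigma_{\rm VBF}$.

\begin{table}[t]\centering
\begin{tabular}{|l|c|c|c|c|c|}\hline
$m$ (TeV) & 1.0 & 1.5 & 2.0 & 2.5 & 3.0\\\hline\hline
$\sigma_{\rm VBF}$ (fb) & 87.3 & 22.9 & 7.05 & 2.36 & 0.825\\
$\Lambda$ up to the next point (TeV) & 0.54 & 0.56 & 0.57 & 0.58 & --\\\hline
\end{tabular}
\caption{\label{tab:vbf}Narrow-width VBF cross sections at 13 TeV, rounded from the recommendations of the LHC Higgs working group \cite{YR4}. The slope $\Lambda$ is defined by $m\sigma_{\rm VBF}\propto e^{-m/\Lambda}$.}
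\end{table}

Table~\ref{tab:vbf} shows that $m\sigma_{\rm VBF}$ is very nearly exponential. Only its slope $\Lambda$ will enter the limits. At large $m$ the slope scales with the collider energy up to logarithms, so the largest entry becomes 0.60 TeV at 13.6 TeV. A harder spectrum weakens our limits, and we use $\Lambda=0.60$ TeV throughout, including above 3 TeV.

\subsection{Decays of $\phi$}

An aligned $\phi$ has no tree level decay to $VV$. In the type-I model all its fermion couplings are proportional to $\cot\beta$, which cancels in the branching ratio $B_\phi\equiv{\rm BR}(\phi\to b\bar b)$. For $\phi=H$ at 125 GeV, the SM branching ratios to $b\bar b$, $\tau\tau$, $c\bar c$ and $gg$ \cite{YR4} give
\begin{equation}\label{eq:BR}
B_\phi=\frac{0.582}{0.582+0.063+0.029+0.082}=0.77 ,
\end{equation}
to be compared with $B_h=0.582$. This value requires $|\cos(\beta-\alpha)|\ll\cot\beta$. If only the $b\bar b$ and $\tau\tau$ modes matter, with their SM ratio, then $B_\phi=0.90$ for either CP parity.

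\section{LHC searches for a virtual $H^\pm$ and light $\phi$}\label{sec:lhc}

\subsection{Signature and backgrounds}

The signal consists of two fat $b\bar b$ jets and two forward jets. Its main backgrounds are QCD multijet and $t\bar t$ production. Suppose that $M_\phi$ lies within a few GeV of $m_h$, while the splitting is much larger than the widths. Both particles are colourless scalars that decay promptly and isotropically. The detector then responds to $\phi\phi\to4b$ as it does to $hh\to4b$ with the same momenta, and the backgrounds are those already determined in the $hh$ searches.

We use two CMS results at 95\% CL:
\begin{subequations}\label{eq:k2v}
\begin{align}
0.62&<\kvv<1.41 &&\text{(138 fb$^{-1}$, boosted $4b$ \cite{CMS22})},\\
0.74&<\kvv<1.30 &&\text{(200 fb$^{-1}$, Run 2 and Run 3 $4b$ \cite{CMS26}; see also \cite{CMSVVH})}.
\end{align}
\end{subequations}
The second includes the first. Both use only the $4b$ final state, so a single branching ratio enters.

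\subsection{Benchmark scenario for the analysis}

With a softly broken $Z_2$ symmetry and $\bar M^2=m_{12}^2/(\sin\beta\cos\beta)$, the alignment limit gives \cite{Kanemura}
\begin{equation}
\mu^2=m_h^2+2(M_\phi^2-\bar M^2),\qquad \lambda_1v^2=m_h^2+(M_H^2-\bar M^2)\tan^2\beta .
\end{equation}
For $\phi=H$, the stability condition $\lambda_1>0$ implies $\mu^2>m_h^2(1-2\cot^2\beta)$. Our condition $\mu^2\geq0$ is then automatic for $\tan\beta\geq\sqrt2$.

Our benchmark is the type-I model with $\phi=H$ and $\bar M=M_H\simeq125$ GeV. Such nearly degenerate spectra were studied in Ref.~\cite{Ferreira}, and 125 GeV is also the scalar mass in the ATLAS search \cite{ATLASWh}. The quartic couplings are
\begin{equation}\label{eq:lam}
\lambda_1=\lambda_2=\frac{m_h^2}{v^2},\qquad \lambda_3=\frac{m_h^2+2\Delta}{v^2},\qquad \lambda_4=\lambda_5=-\frac{\Delta}{v^2}.
\end{equation}
They do not depend on $\tan\beta$, the potential is bounded from below, and $\mu^2=m_h^2$.

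Our formulae also hold for $\phi=A$ when $\mu^2\geq0$. In that case $\lambda_1$ grows as $\tan^2\beta$, so small Yukawa couplings require a model without the $Z_2$ symmetry, such as the flavour-aligned 2HDM \cite{Pich}.

\section{Analysis}\label{sec:ana}

\subsection{Framework}

In bin $i$ of the experimental likelihood, the $hh$ signal has the form
\begin{equation}
S_i(\delta)=S_i^{\rm SM}+\delta\,I_i+\delta^2n_i ,
\end{equation}
where $n_i$ is the yield from $|\mathcal M_c|^2$. The SM amplitude is Eq.~(\ref{eq:amp}) with $\mhc\to m_V$ and $\mu^2\to3m_h^2$, plus a term $2m_V^2J_1\cdot J_2/(t-m_V^2)$ and its $u$-channel partner inside the bracket. At high $p_T$ its longitudinal form factor is
\begin{equation}
F_{\rm SM}\simeq\frac1s\left[m_h^2+2m_V^2-\frac{8m_V^2}{1-z^2}\right]<0 .
\end{equation}
The interference $I_i$ is therefore small and negative, which agrees with the slight upward shift of the intervals in Eq.~(\ref{eq:k2v}). We use their upper ends, $\delta_+=0.41$ and $\delta_+=0.30$, for which $S_i(\delta_+)\leq S_i^{\rm SM}+\delta_+^2n_i$.

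In the aligned 2HDM, $hh$ production is SM-like at leading order and $\phi\phi$ production adds to it. By Eq.~(\ref{eq:F}), the total signal is
\begin{equation}\label{eq:map}
S_i=S_i^{\rm SM}+\kappa_i^2\,n_i,\qquad \kappa_i=\frac{B_\phi}{B_h}\sqrt{\langle F^2\rangle_i}\,.
\end{equation}
Here $\langle\cdot\rangle_i$ is the average over the contact events selected in bin $i$. We omit processes with on-shell $H^\pm$ or $\chi$ and those induced by Yukawa couplings, since they only add events. If $\kappa_i\geq\delta_+$ for all $i$, the 2HDM predicts at least as many events in every bin as a hypothesis that CMS has excluded. The luminosity, the overall tagging efficiencies and the normalization of $\sigma_{\rm VBF}$ all cancel in this comparison.

We make three assumptions about the experimental response.
\begin{enumerate}
\item {\bf Efficiency:} Within the kinematic cuts of section~\ref{sec:cuts}, the efficiency is a product of non-increasing functions of $m$ and of $|z|$, and migration across the cuts is negligible. A constant efficiency is a special case. The trigger of Ref.~\cite{CMS22} is fully efficient for $p_T>500$ GeV. We test the effect of a rising efficiency in section~\ref{sec:lim}.

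\item {\bf Other categories:} We treat the VBF categories of Ref.~\cite{CMS22} explicitly. We do not model its gluon fusion categories or the categories added in Ref.~\cite{CMS26}, which accept or trigger on softer jets. We assume that none of them has a smaller $\langle F^2\rangle$ than the bin $m>1.6$ TeV.

\item {\bf Likelihood:} Adding signal to the excluded hypothesis does not make it acceptable. For Poisson bins with observed counts $N_i$ and means $\nu_i\geq\nu_i^0$, the inequality $\ln y\leq y-1$ gives
\begin{equation}
-2\ln\frac{L(\nu)}{L(\nu^0)}\geq2\sum_i(\nu_i-\nu_i^0)\Big(1-\frac{N_i}{\nu_i^0}\Big).
\end{equation}
At fixed nuisance parameters the assumption thus holds whenever the data do not exceed the excluded prediction $\nu^0$. We have not checked it against the full CMS likelihood.
\end{enumerate}

\subsection{Cut-based analysis}\label{sec:cuts}

The VBF selection of Ref.~\cite{CMS22} has the following ingredients.
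\begin{enumerate}
\item {\bf Two fat jets:} The leading (subleading) jet has $p_T>500$ (400) GeV. The two jets balance at leading power, so we impose $p_T>500$ GeV on both. This means $m>m_0(z)=1.031~{\rm TeV}/\sqrt{1-z^2}$.
\item {\bf Central production:} The fat jets satisfy $|\Delta\eta|<2$, which we implement as $|z|<z_0=\tanh1=0.7616$.
\item {\bf Forward jets:} Two more jets have $m_{jj}>500$ GeV and $|\Delta\eta_{jj}|>4$. This cut, the jet mass windows and the remaining angular cuts are part of the efficiency.
\item {\bf Categories:} Events are divided into three purity classes by the $b\bar b$ tagger. The low and medium purity classes have the bins 0.8--1.2, 1.2--1.6 and $>1.6$ TeV in $m$. The high purity class is a single inclusive bin.
\end{enumerate}
We need $\langle F^2\rangle$ for two samples. The \emph{inclusive} sample has the threshold $m_0(z)$ given above. The \emph{hard} sample has $m_0=1.6$ TeV, which exceeds $m_0(z_0)=1.59$ TeV. We bound both averages from below in three steps.

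First we separate the angular dependence. With $x=m^2/2\Delta$, Eq.~(\ref{eq:F}) becomes
\begin{equation}
F_0=\frac{1+x(1-z^2)}{(1+x)^2-x^2z^2}=\frac1{1+x}\left[1-\frac{z^2}{2+1/x+x(1-z^2)}\right].
\end{equation}
Since $1/x+x(1-z^2)\geq2\sqrt{1-z^2}$, the bracket is at least $(1+\sqrt{1-z^2})/2$. Therefore
\begin{equation}\label{eq:cg}
F^2\geq c(z)\,g(m),\qquad c(z)=\frac{\big(1+\sqrt{1-z^2}\big)^2}{4},\qquad g(m)=\Big(1+\frac{m^2}{2\Delta}\Big)^{-2}.
\end{equation}
The function $g$ is decreasing, and it is convex for $m^2\geq2\Delta/5$. This covers both samples when $\mhc\leq1.6$ TeV. An exclusion in that range extends to larger masses because $F$ increases with $\Delta$.

Next we average over $m$ at fixed $z$. By Eq.~(\ref{eq:rate}) and assumption 1, the selected contact events have a density $e^{-m/\Lambda}$ times a non-increasing function of $m$. Two non-increasing functions have non-negative covariance (Chebyshev's inequality). The average of $g$ is thus at least $G(m_0(z))$, where
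\begin{equation}
G(m_0)=\int_0^\infty d\tau\,e^{-\tau}g(m_0+\Lambda\tau)\;\geq\;\frac14\sum_{k=1}^4g(m_0+\Lambda\tau_k).
\end{equation}
The last step is Jensen's inequality on each quartile of the exponential distribution. The means of the four quartiles are $\tau_k=0.137,\ 0.477,\ 1,\ 2.386$.

Finally we average over $z$. Both $c(z)$ and $G(m_0(z))$ are non-increasing in $|z|$, and $G$ is convex. The same two inequalities give
\begin{equation}
\langle F^2\rangle\geq\langle c\,G\rangle\geq\langle c\rangle\langle G\rangle\geq\langle c\rangle\,G(\langle m_0\rangle).
\end{equation}
The density of $|z|$ is also non-increasing, so the remaining averages are bounded by flat ones:
\begin{subequations}
\begin{align}
\langle c\rangle&\geq\frac14\left[2-\frac{z_0^2}{3}+\sqrt{1-z_0^2}+\frac{\arcsin z_0}{z_0}\right]>0.897,\\
\langle m_0\rangle&\leq1.031~{\rm TeV}\times\frac{\arcsin z_0}{z_0}=1.172~{\rm TeV}\quad\text{(inclusive sample)}.
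\end{align}
\end{subequations}

Combining the three steps, and writing $w_k=(\langle m_0\rangle+\Lambda\tau_k)^2/2$, we obtain our main formula:
\begin{equation}\label{eq:main}
\kappa\geq\frac{B_\phi}{B_h}\,K,\qquad K^2=\frac{0.897}{4}\sum_{k=1}^4\Big(\frac{\Delta}{\Delta+w_k}\Big)^2,
\end{equation}
with
\begin{subequations}
\begin{align}
w_k&=(0.79,\ 1.07,\ 1.57,\ 3.39)~{\rm TeV}^2 &&\text{(inclusive)},\\
w_k&=(1.42,\ 1.78,\ 2.42,\ 4.60)~{\rm TeV}^2 &&\text{(hard)}.
\end{align}
\end{subequations}
In the bins with $m<1.6$ TeV, Eq.~(\ref{eq:cg}) gives $\langle F^2\rangle\geq0.897\,g(1.6~{\rm TeV})>K_{\rm hard}^2$. Also $K_{\rm incl}>K_{\rm hard}$. Thus $K_{\rm hard}$ is a valid lower bound in all seven VBF bins. Table~\ref{tab:K} lists the values.

\begin{table}[t]\centering
\begin{tabular}{|l|c|c|c|c|c|c|c|}\hline
$\mhc$ (GeV) & 500 & 600 & 640 & 700 & 750 & 820 & 1000\\\hline\hline
$\Delta$ (TeV$^2$) & 0.234 & 0.344 & 0.394 & 0.474 & 0.547 & 0.657 & 0.984\\
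$K_{\rm incl}$ & 0.154 & 0.208 & 0.229 & 0.261 & 0.287 & 0.323 & 0.406\\
$K_{\rm hard}$ & 0.099 & 0.138 & 0.154 & 0.179 & 0.200 & 0.229 & 0.303\\\hline
$\kappa_{\rm incl}\geq$ & 0.204 & 0.275 & {\bf 0.303} & 0.345 & 0.380 & 0.427 & 0.538\\
$\kappa_{\rm hard}\geq$ & 0.131 & 0.182 & 0.204 & 0.237 & 0.264 & {\bf 0.303} & 0.401\\\hline
\end{tabular}
\caption{\label{tab:K}Values of Eq.~(\ref{eq:main}) for $M_\phi=125$ GeV. The last two rows use $B_\phi=0.77$ and are to be compared with $\delta_+=0.30$.}
\end{table}

\subsection{Limits on the charged Higgs mass}\label{sec:lim}

For $\mhc\geq820$ GeV, the benchmark has $\kappa_i>0.30$ in every bin. Under the three assumptions above, the CMS combination therefore requires
\begin{equation}\label{eq:limit}
\mhc<820~{\rm GeV}\qquad\text{(95\% CL, tree level, independent of $\tan\beta$)}.
\end{equation}

This limit assigns the smallest form factor to all bins. The high purity category, which has the best background rejection, is inclusive in $m$. If the sensitivity of the whole fit follows that sample, the limit is 640 GeV. We regard this number as an estimate, because confirming it requires the full likelihood.

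Table~\ref{tab:lim} collects the results. Its first row uses only Ref.~\cite{CMS22}, so it needs no assumption about Run 3. Its last row is a projection in which the limit on the signal yield scales as $1/\sqrt{\mathcal L}$, giving $\delta_+=0.30\,(200/3000)^{1/4}$. With that scaling, almost all of the range 500--1000 GeV studied in Ref.~\cite{Li} would be tested at any $\tan\beta$.

\begin{table}[t]\centering
\begin{tabular}{|l|c||c|c||c|c|}\hline
& &\multicolumn{2}{c||}{$B_\phi=0.77$}&\multicolumn{2}{c|}{$B_\phi=0.90$}\\
Data set & $\delta_+$ & Limit & Estimate & Limit & Estimate\\\hline\hline
138 fb$^{-1}$ \cite{CMS22} & 0.41 & 1020 & 800 & 910 & 710\\
200 fb$^{-1}$ \cite{CMS26} & 0.30 & {\bf 820} & 640 & 740 & 580\\
3 ab$^{-1}$ (projection) & 0.152 & 550 & 430 & 500 & 400\\\hline
\end{tabular}
\caption{\label{tab:lim}Upper limits on $\mhc$ in GeV for $M_\phi\simeq125$ GeV, rounded up to the next 10 GeV. ``Limit'' uses $K_{\rm hard}$ and ``Estimate'' uses $K_{\rm incl}$.}
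\end{table}

The limit depends weakly on the shape of the spectrum. An efficiency that rises by 50\% per TeV, in violation of assumption 1, is equivalent to $\Lambda=0.8$ TeV and moves Eq.~(\ref{eq:limit}) to 860 GeV. Loop corrections may matter more, and we have not computed them. Their expansion parameter $\lambda_3/16\pi^2$ is 0.08 at 640 GeV and 0.14 at 820 GeV. As an illustration, a 30\% reduction of the rate would move the limit to 930 GeV and the estimate to 720 GeV.

The argument extends to any number of doublets with an aligned $h$. Each exchanged mass eigenstate $j$ enters Eq.~(\ref{eq:amp}) with a weight $|U_j|^2$, and unitarity of the mixing matrix gives $\sum_j|U_j|^2=1$ in each of the $WW$ and $ZZ$ channels. Hence $F_0$ becomes $\sum_j|U_j|^2F_0(\Delta_j)$. If all $\Delta_j$ are positive, this is at least $F_0(\min_j\Delta_j)$. At fixed $B_\phi$ and $\mu^2\geq0$, the limits then apply to the lightest scalar that couples to $\phi$ and a $W$ or $Z$.

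\subsection{Comparison with other constraints}

We first compare with $tH^\pm$ production. For the 1 TeV benchmarks of Ref.~\cite{Li}, the two signal regions added in quadrature give $S/\sqrt{S+B}\leq7.0$ at $\tan\beta=1$ with 100 fb$^{-1}$. The type-I and type-II production rates coincide there. At that point $\Gamma(H^\pm\to tb)/\Gamma(H^\pm\to W^\pm\phi)\lesssim0.2$, so at larger $\tan\beta$ the type-I signal is rescaled by $r\lesssim1.2\cot^2\beta$. For any selection and $r\leq1$,
\begin{equation}
\frac{rS}{\sqrt{rS+B}}\leq\sqrt r\,\frac{S}{\sqrt{S+B}} .
\end{equation}
At $\tan\beta=10$ that analysis therefore reaches at most about $1.1\sigma$ with 200 fb$^{-1}$. For the same $\mhc$ and luminosity, Table~\ref{tab:K} gives a $\phi\phi$ yield of at least 1.8 times the excluded yield $\delta_+^2n_i$ in the hard sample, and 3.2 times in the inclusive one.

The searches of Refs.~\cite{CMSWH,ATLASWh} lose sensitivity through the same factor $\cot^2\beta$. The ATLAS limits also assume a narrow resonance, whereas $\Gamma(H^\pm\to W^\pm\phi)/\mhc$ grows from about 0.1 at 640 GeV to 0.3 at 1 TeV. In our process the $H^\pm$ is spacelike and its width plays no role. At small $\tan\beta$ the $tH^\pm$ channel keeps the advantage of reconstructing the charged Higgs.

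There are also indirect upper bounds on the mass splitting. For the couplings in Eq.~(\ref{eq:lam}), the largest eigenvalue of the tree level scattering matrix \cite{GI} is $3\lambda_1+2\lambda_3+\lambda_4=(5m_h^2+3\Delta)/v^2$. Requiring it to be below $16\pi$ gives $\mhc\lesssim1000$ GeV, and the stricter choice $8\pi$ gives 705 GeV. The heavy scalars also shift the Higgs self-coupling at one loop \cite{Kanemura}:
\begin{equation}
\kappa_\lambda-1\simeq\frac{\Delta^3}{4\pi^2v^2m_h^2\mhc^2}.
\end{equation}
The limit $\kappa_\lambda<6.3$ used in Ref.~\cite{BBW} then gives $\mhc\lesssim690$ GeV, and that work shows that two-loop terms tighten such bounds.

Equation~(\ref{eq:limit}) thus improves on the direct searches and on the looser unitarity bound. It is weaker than the stricter unitarity bound and the self-coupling bound, and our estimate of 640 GeV is comparable to those two. Unlike them, it tests a tree level production process against data.

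\section{Conclusions}\label{sec:con}

A charged Higgs that is much heavier than its neutral partner $\phi$ enhances the production of boosted $\phi$ pairs in vector boson fusion. The jet substructure methods proposed for $H^\pm\to W^\pm\phi$ can therefore probe this spectrum even when $H^\pm$ barely couples to quarks.

We have shown that this signal is the $\kvv$ signal reweighted by the form factor of Eq.~(\ref{eq:F}), and we have bounded its average in Eq.~(\ref{eq:main}). For the aligned type-I 2HDM with $M_H\simeq125$ GeV, existing CMS data give $\mhc<820$ GeV independently of $\tan\beta$. We estimate that a full likelihood analysis would give about 640 GeV. Both numbers are tree level results and rest on the assumptions listed in section~\ref{sec:ana}.

The limits apply only to $M_\phi$ near 125 GeV, because of the jet mass windows in the published searches. Equations~(\ref{eq:F}) and (\ref{eq:rate}) hold for any light $\phi$, and the CMS tagger is trained on masses from 15 to 250 GeV \cite{CMS22}. Scanning the mass window in the recorded data would extend this test to the full range $M_\phi=100$--200 GeV of Ref.~\cite{Li}.

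\end{document}
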